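\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pa}{\partial}

\begin{document}

\title{\Large\bf Completeness of the variable separation approach\\ for the special Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}
The multilinear variable separation ansatz is extended to a convergent series, which is shown to give every localized solution of the special differential-difference Toda equation. For any bounded seed and summable initial data of any size, the tau function is the sum of all minors of a kernel that obeys a linear equation. The kernel is computed explicitly from the data, and the solution lasts exactly as long as this sum stays bounded away from zero. A kernel of rank $N$ gives at most $2^N$ separated terms, and $N=1$ is the known semi-discrete universal formula. Conversely, a solution with a finite number of separated terms has a kernel of finite rank. This converse is proved for all data with a generic seed, for all seeds with data vanishing on a half lattice, and for a constant seed with exponentially decaying data. Global existence for small data and a fully discrete version also follow.

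\medskip
\leftline{\bf PACS numbers: \rm 02.30.Ik, 05.45.Yv}
\end{quotation}

\section{Introduction}

For a linear equation, separation of variables has two halves. One finds product solutions, and one then shows that their superpositions solve the initial-boundary value problem. For nonlinear equations several variable separation approaches supply the first half, but the second is usually missing. One then knows neither how much of the solution set has been found nor what a longer ansatz could add.

The multilinear variable separation approach (MVSA) leads to one ``universal formula'' for many (2+1)-dimensional models \cite{TLZ}. Qian, Lou and Hu \cite{QLH} carried it over to the special differential-difference Toda equation (SDDTE) of Cao, Geng and Wu \cite{CGW},
\begin{equation}\label{toda}
\pa_y\pa_tQ_n=e^{Q_{n+1}-Q_n}\pa_y(Q_{n+1}+Q_n)-e^{Q_n-Q_{n-1}}\pa_y(Q_n+Q_{n-1}).
\end{equation}
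They put
\begin{equation}\label{BT}
Q_n=\rho_n(t)+\ln(f_{n+1}/f_n)
\end{equation}
with an arbitrary seed $\rho$, took $f_n=a_0+a_1p(n)+a_2q+a_3p(n)q$, and obtained
\begin{equation}\label{univ}
u\equiv-2\pa_yQ_n=\frac{2(a_1a_2-a_0a_3)\,(p(n+1)-p(n))\,\pa_yq}{f_nf_{n+1}} .
\end{equation}
Here $p$ is an arbitrary function of $\{n,t\}$, and $q(y,t)$ solves a Riccati equation in $t$. At each time this solution depends on one function of $n$ and one function of $y$, whereas a general state is a function of both.

Larger families of special solutions are known. Longer ans\"atze \cite{TL} and repeated Darboux transformations \cite{HLL} have been used for continuous models. Iterated Moutard transformations are expressed by Pfaffians \cite{AN,NS}, and the potentials they produce match any finite jet \cite{Gan}. The SDDTE has soliton and quasi-periodic solutions \cite{THQ,CGW}. For a constant seed its bilinear form is the B-Toda equation, whose Pfaffian solutions were studied in \cite{HIT,CHHL}; see \cite{KZ} for the related hierarchy. For continuous models there are also spectral transforms \cite{BLMP}. In particular, Fokas and Santini \cite{FS} showed that the scattering data of the Davey--Stewartson I equation obey a linear equation whose coefficients are the boundary values. We borrow that idea. To our knowledge, neither the initial-boundary value problem for (\ref{toda}) nor the classification of its separated solutions has been solved.

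This paper therefore addresses two questions. {\bf Can every localized solution of the SDDTE be built from separated terms? Which solutions need only finitely many?} Section 2 outlines the method and proves the identity behind it. Section 3 gives a superposition formula with any number of terms. Section 4 answers the first question affirmatively (Theorem \ref{complete}). Section 5 answers the second under each of three hypotheses (Theorem \ref{rigid}). Section 6 gives examples, including blow-up, global solutions and the fully discrete extension asked for in \cite{QLH}. Section 7 is a summary.

\section{Outline of the method}

We replace the fixed ansatz of the MVSA by the following procedure.\\
(i). Leave the seed arbitrary and regard it as the value of $Q$ on a boundary $y=y_0$.\\
(ii). Convert the initial value of $\pa_yQ$ into a kernel $\kappa_n(y)$.\\
(iii). Evolve $\kappa$ by the linearization of the SDDTE at the seed.\\
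(iv). Take for $f_n(y,t)$ the sum of all minors of the corner of $\kappa$ below $(n,y)$.\\
(v). Read off the number of separated terms from the rank of $\kappa$.

Steps (ii) and (iv) rest on one identity. The relation between sums of minors and Pfaffians goes back to \cite{dB,Oka,Ste}, and we derive the form we need. The empty minor is $1$.

\begin{lemma}\label{alg}
Append two rows $a,b$, in this order, and one column $\eta$ to a finite matrix $A$. Let $[1],[a],[b],[ab]$ be the sums of the minors that avoid $\eta$ and contain exactly the indicated new rows. Let a prime denote the corresponding sum of minors that contain $\eta$. Then
\begin{equation}\label{four}
[1][ab]'-[1]'[ab]=[a][b]'-[a]'[b].
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be $m\times l$. Adding a zero row if necessary, assume that $m+l$ is even. On the ordered indices $\bar m,\dots,\bar1,1,\dots,l$, form the skew matrix whose entries above the diagonal are $1$, except that the entry $(\bar i,j)$ is $1+(-1)^{i+j}A_{ij}$. Its Pfaffian is the sum $\sigma$ of all minors of $A$. To see this, use \cite[Lemma 4.2]{Ste},
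\[
\Pf(U+V)=\sum_{|I|\ \rm even}(-1)^{\Sigma I-|I|/2}\Pf U_I\,\Pf V_{I^c},
\]
where $\Sigma I$ is the sum of the positions in $I$. Take for $V$ the part made of ones, all of whose principal Pfaffians of even order are $1$. A nonzero $\Pf U_I$ is a minor of $A$ times $(-1)^{\sum i+\sum j}$, and the prefactor is the same sign.

Now form this skew matrix for $A$ enlarged by $a,b,\eta$ and a final zero column $*$. Its indices are $(b,a,Z,\eta,*)$, where $Z$ is the old index set. Write $(\cdots)$ for the Pfaffian on $Z$ and the displayed indices. The standard Pfaffian identity \cite{Knu} reads
\[
(\,)(b\,a\,\eta\,*)=(b\,a)(\eta\,*)-(b\,\eta)(a\,*)+(b\,*)(a\,\eta).
\]
Each factor is a sum of all minors. When $a$ is omitted, $b$ moves by one place and so enters with the opposite sign. Indicating appended rows below and the appended column above, we get
\[
\sigma\,\sigma_{a,b}^\eta=\sigma_{a,b}\,\sigma^\eta-\sigma_{-b}^\eta\,\sigma_a+\sigma_{-b}\,\sigma_a^\eta .
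\]
Multiply $a$, $b$ and $\eta$ by three indeterminates and compare the coefficients of their product. This gives (\ref{four}).
\end{proof}

We next make the column index continuous. Let $y\in(y_0,y_1)$, where either end may be infinite, and let $\|\cdot\|$ be the norm of $L^1(y_0,y_1)$. Let $X$ be the space of sequences $\kappa=(\kappa_n)_{n\in\mathbb Z}$ of real functions with $\|\kappa\|=\sum_n\|\kappa_n\|<\infty$. We write $\Delta f_n=f_{n+1}-f_n$ and $W(g,h)=g\,\pa_yh-h\,\pa_yg$. Identities containing $\pa_y$ hold for almost every $y$.

For $x_1,\dots,x_d\in L^1$ put $\langle1\rangle=1$ and
\begin{equation}\label{br}
\langle x_1\cdots x_d\rangle(y)=\int_{y_0<s_1<\dots<s_d<y}\det[x_i(s_j)]\,ds_1\cdots ds_d .
\end{equation}
This is alternating, so products inside $\langle\ \rangle$ are exterior products. Expanding the determinant gives $\|\pa_y\langle x_1\cdots x_d\rangle\|\le\prod_i\|x_i\|$. For $\kappa\in X$ let $P_n=\prod_{m<n}(1+\kappa_m)$, with $m$ increasing from left to right, and define
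\begin{equation}\label{f}
f_n[\kappa]=\langle P_n\rangle=1+\sum_{d\ge1}\ \sum_{m_1<\dots<m_d<n}\langle\kappa_{m_1}\cdots\kappa_{m_d}\rangle .
\end{equation}
Each set $\{m_1<\dots<m_d\}$ contributes to exactly one $\Delta f_n$. Hence the term of degree $d$ in $F=(\pa_y\Delta f_n)_n$ has norm at most $\|\kappa\|^d/d!$, and $\kappa\mapsto F$ is an entire map of $X$ into itself. In the same way,
\begin{equation}\label{lead}
\|\pa_yf_n-k_n\|\le e^{\epsilon_n}-1-\epsilon_n,\qquad k_n=\sum_{m<n}\kappa_m,\quad \epsilon_n=\sum_{m<n}\|\kappa_m\| .
\end{equation}

If the $x_i$ are step functions on a common partition of $(y_0,y)$, then (\ref{br}) is the sum of the $d\times d$ minors of the matrix of their integrals over the cells. An extra column $\eta$ is included by writing $\eta_i$ for $x_i(s_d)$ and omitting the last integration. The choice $\eta_i=x_i(y)$ gives $\pa_y\langle x_1\cdots x_d\rangle$. Two extra columns are included likewise. The resulting series are continuous in $\kappa\in X$ and in the extra columns in $\ell^1$. Step kernels with finitely many nonzero rows are dense in $X$, so Lemma \ref{alg} extends to these series.

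We use it in two ways. First, for $a,b\in L^1$,
\begin{equation}\label{W1}
W(\langle P_n\rangle,\langle P_nab\rangle)=W(\langle P_na\rangle,\langle P_nb\rangle).
\end{equation}
Second, for $\phi\in\ell^1$ let $g_n$ be the sum of the minors in the rows $m<n$ that contain the extra column $\phi$. It satisfies $\sum_n|\Delta g_n|\le\|\phi\|_{\ell^1}e^{\|\kappa\|}$. Apply the transposed lemma with new columns $a=\kappa(y)$, $b=\phi$ and new row $n$. The four sums are $f_n$, $\pa_yf_n$, $g_n$, $\pa_yg_n$, and the prime is $\Delta$. Therefore
\begin{equation}\label{W2}
W(f_n,g_{n+1})=W(f_{n+1},g_n).
\end{equation}

\section{SDDTE and its multi-term variable separation solutions}

Put $v_n(t)=\exp(\rho_n-\rho_{n-1})$. We call the seed \emph{admissible} if $t\mapsto v(t)$ is continuous from $[0,\infty)$ to $\ell^\infty$. Consider the bilinear equation
\begin{equation}\label{bil}
W(f_n,\pa_tf_n)=v_n\,W(f_{n-1},f_{n+1}),
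\end{equation}
which is that of \cite{QLH} with the integration function set to zero. Divided by $f_n^2$, it says that $\pa_y\pa_t\ln f_n=e^{Q_n-Q_{n-1}}\pa_y(Q_n+Q_{n-1})$. So (\ref{BT}) solves the SDDTE wherever $f>0$.

The linearization of (\ref{toda}) at the seed, written for $\pa_yQ$, is
\begin{equation}\label{lin}
\pa_t\kappa_n=v_{n+1}(\kappa_{n+1}+\kappa_n)-v_n(\kappa_n+\kappa_{n-1}).
\end{equation}
For an admissible seed this is a linear equation in $X$ with a bounded generator, so its solutions exist for all $t$. The partial sums $k_n$ satisfy
\begin{equation}\label{linp}
\pa_tk_n=v_n(k_{n+1}-k_{n-1}).
\end{equation}

To describe separated kernels, let $p_1,\dots,p_N$ be any scalar solutions $p_i(n,t)$ of (\ref{linp}). Let $q_1,\dots,q_N$ be arbitrary functions of $y$ with $q_i(y_0)=0$ and $q_i'\in L^1$. Define $p_{ij}=-p_{ji}$, up to constants, by
\begin{equation}\label{pij}
\begin{aligned}
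\Delta p_{ij}(n)&=p_i(n)p_j(n+1)-p_j(n)p_i(n+1),\\
\pa_tp_{ij}(n)&=v_n\,[\,p_i(n-1)p_j(n+1)-p_j(n-1)p_i(n+1)\,].
\end{aligned}
\end{equation}
These equations are compatible by (\ref{linp}). For $I=\{i_1<\dots<i_d\}$ let $q_I=\langle q_{i_1}'\cdots q_{i_d}'\rangle$ and $p_I=\Pf(p_{ij})_{i,j\in I}$. When $d$ is odd, an index $0$ with $p_{0j}=p_j$ is first adjoined to $I$. Set
\begin{equation}\label{sep}
f_n(y,t)=\sum_{I\subset\{1,\dots,N\}}p_I(n,t)\,q_I(y).
\end{equation}
This finite formula is the semi-discrete counterpart of the Moutard Pfaffians of \cite{AN,NS}.

\begin{theorem}\label{super}
{\rm(a)} If the seed is admissible and $\kappa(t)\in X$ solves (\ref{lin}), then $f[\kappa(t)]$ solves (\ref{bil}).\\
{\rm(b)} The function (\ref{sep}) solves (\ref{bil}); no decay or boundedness in $n$ is required. If $\Delta p_i\in\ell^1$ and $p_i,p_{ij}\to0$ as $n\to-\infty$, it equals $f[\kappa]$ with $\kappa_n=\sum_i\Delta p_i(n)\,q_i'$.
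\end{theorem}

\begin{proof}
In both cases we show that $f_n=\langle P_n\rangle$, where $P_n$ is a product of factors $1+x$, and that
\begin{equation}\label{key}
P_{n+1}=P_n(1+\kappa_n),\qquad \pa_tf_n=v_n\langle P_{n-1}(\kappa_{n-1}+\kappa_n)\rangle .
\end{equation}
This suffices. Indeed, write $a=\kappa_{n-1}$, $b=\kappa_n$ and $[Z]=\langle P_{n-1}Z\rangle$. Then (\ref{W1}) gives
\begin{equation}\label{calc}
\begin{aligned}
W(f_n,[a]+[b])&=W([1],[a]+[b])+W([a],[b])\\
&=W([1],[a]+[b]+[ab])=W(f_{n-1},f_{n+1}).
\end{aligned}
\end{equation}

(a) Let $E_j(c)$ be the linear map
\begin{equation}\label{move}
(\kappa_{j-1},\kappa_j)\mapsto(\kappa_{j-1}+c\xi,\ \kappa_j-c\xi),\qquad \xi=\kappa_{j-1}+\kappa_j ,
\end{equation}
which fixes the other rows. It replaces $k_j$ by $k_j+c(k_{j+1}-k_{j-1})$ and fixes the other $k_n$. It preserves both the sum and the exterior product of the two rows, hence also $(1+\kappa_{j-1})(1+\kappa_j)$. So it changes only $f_j$, to which it adds $c\langle P_{j-1}\xi\rangle$. The right side of (\ref{lin}) is the series $\sum_jv_j\,\pa_cE_j(c)\kappa$, which converges in $X$. The chain rule now gives (\ref{key}).

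(b) Put $k_n=\sum_ip_i(n)q_i'$, $\kappa_n=\Delta k_n$, $B_n=\sum_{i<j}p_{ij}(n)q_i'q_j'$ and $P_n=(1+k_n)e^{B_n}$ in the exterior algebra. Expanding $P_n$ gives $f_n=\langle P_n\rangle$. Since $1+xx'=(1+x)(1+x')(1-x-x')$, each $P_n$ is a finite product of factors $1+x$.

Equations (\ref{pij}) say that $\Delta B_n=k_nk_{n+1}$ and $\pa_tB_n=v_nk_{n-1}k_{n+1}$. The first gives
\[
P_{n\pm1}=e^{B_n}(1+k_{n\pm1}+k_nk_{n\pm1})=P_n(1+k_{n\pm1}-k_n).
\]
With $\xi=k_{n+1}-k_{n-1}$, the second gives
\[
\pa_tP_n=v_ne^{B_n}\,[\,1+(1+k_n)k_{n-1}\,]\,\xi=v_nP_{n-1}\xi .
\]
This is (\ref{key}). Under the decay assumption $P_n\to1$ as $n\to-\infty$, so $P_n=\prod_{m<n}(1+\kappa_m)$.
\end{proof}

\section{General solution of the SDDTE}

We now prescribe
\begin{equation}\label{data}
Q_n(y_0,t)=\rho_n(t),\qquad \pa_yQ_n(y,0)=w_n^0(y),\qquad w^0\in X .
\end{equation}
In terms of $w=\pa_yQ$, the SDDTE becomes
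\begin{equation}\label{ode}
\pa_tw_n=V_{n+1}(w_{n+1}+w_n)-V_n(w_n+w_{n-1}),\qquad V_n=v_n\exp\int_{y_0}^y(w_n-w_{n-1}).
\end{equation}
By a \emph{localized solution} we mean a $C^1$ solution of (\ref{ode}) with values in $X$. The right side is Lipschitz on bounded sets, so such solutions are unique. To reach all of them by Theorem \ref{super}, we must invert the map from kernels to fields.

For $w\in X$ define an operator on $\ell^1$ by
\[
(G(y)\phi)_n=w_n(y)\Big(\phi_n+2\sum_{m<n}\phi_m\Big).
\]
Its norm is at most $2\sum_n|w_n(y)|$. Let $S$ solve $\pa_yS=-GS$ with $S(y_0)=1$, and define $\kappa={\cal K}(w)$ by
\begin{equation}\label{K}
\kappa(y)=S(y)^{-1}w(y)=w(y)+\sum_{d\ge1}\int_{y_0<s_1<\dots<s_d<y}G(s_1)\cdots G(s_d)\,w(y)\,ds_1\cdots ds_d .
\end{equation}
This power series converges for every $w$, so ${\cal K}$ is continuous. Isolating the factor $G(s_1)$ gives the sitewise bound
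\begin{equation}\label{est}
\|\kappa_n\|\le\big(1+2\|w\|e^{2\|w\|}\big)\|w_n\| .
\end{equation}

\begin{lemma}\label{bij}
${\cal K}$ is a bijection from $X$ onto $X_+=\{\kappa\in X:\inf_{n,y}f_n[\kappa](y)>0\}$. Its inverse is the smooth map $w_n=\pa_y\ln(f_{n+1}/f_n)$.
\end{lemma}

\begin{proof}
Let $\kappa\in X_+$ and define $w$ by the stated formula. Then
\begin{equation}\label{wF}
w_n=\frac{f_nF_n-(\pa_yf_n)\Delta f_n}{f_nf_{n+1}},\qquad f_n=1+\sum_{m<n}\int_{y_0}^yF_m .
\end{equation}
Since $|\pa_yf_n|\le\sum_m|F_m|$ and $|\Delta f_n|\le\|F_n\|$, the field $w$ lies in $X$ and depends smoothly on $\kappa$.

Fix $\phi\in\ell^1$ and put $\psi_n=g_n/f_n$. Dividing (\ref{W2}) by $f_nf_{n+1}$ gives the semi-discrete Moutard equation
\[
\pa_y\Delta\psi_n=-w_n(\psi_{n+1}+\psi_n).
\]
The sequence $\Delta\psi$ is bounded in $\ell^1$ and equals $\phi$ at $y_0$, and $\psi_n\to0$ as $n\to-\infty$. Thus $\pa_y\Delta\psi=-G\Delta\psi$, and Gronwall's inequality gives $\Delta\psi(y)=S(y)\phi$. Now fix $y$ and choose $\phi=\kappa(y)$. At this point $g_n=\pa_yf_n$, so $\Delta\psi=w$. Hence $w=S\kappa$, that is, ${\cal K}(w)=\kappa$.

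Conversely, let $w\in X$ and $\kappa={\cal K}(w)$. Substituting $w=S\kappa$ in $G$ turns $\pa_yS=-GS$ into a quadratic equation for $S$ with integrable coefficients. It has at most one bounded solution, so $\kappa$ determines $w$ on every interval $(y_0,y_*)$. On such an interval, if $\inf f[\kappa]>0$, the first part of the proof therefore gives $w_n=\pa_y\ln(f_{n+1}/f_n)$. It follows that
\begin{equation}\label{low}
f_n=\exp\int_{y_0}^y\sum_{m<n}w_m\ \ge\ e^{-\|w\|}
\end{equation}
there. The function $\inf_nf_n(y)$ is continuous and equals $1$ at $y_0$. By (\ref{low}) it cannot reach $0$. So $\kappa\in X_+$ and (\ref{low}) holds everywhere.
\end{proof}

\begin{theorem}\label{complete}
Let the seed be admissible and let $w^0\in X$ be arbitrary. Let $\kappa(t)$ solve the linear equation (\ref{lin}) with $\kappa(0)={\cal K}(w^0)$, and put $f=f[\kappa(t)]$. Let $T$ be the first time at which $\inf_{n,y}f_n=0$, with $T=\infty$ if there is none. Then $T>0$, and (\ref{BT}) is the unique localized solution of the SDDTE with the data (\ref{data}) on $[0,T)$. If $T<\infty$, then $\|\pa_yQ(t)\|\to\infty$ as $t\to T$.
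\end{theorem}

\begin{proof}
By Lemma \ref{bij}, $\kappa(0)\in X_+$. Since $\inf f$ is continuous in $t$, we have $T>0$. On $[0,T)$ the field $w={\cal K}^{-1}(\kappa(t))$ is $C^1$ in $X$ and equals $w^0$ at $t=0$. It solves (\ref{ode}) by Theorem \ref{super}(a), and uniqueness was noted above. Finally, (\ref{low}) gives $\|w(t)\|\ge-\ln\inf f$.
\end{proof}

Define the \emph{rank} $N\le\infty$ of the kernel as the dimension of the span of the functions $\kappa_n$, or equivalently of the $k_n$. The flow (\ref{lin}) is invertible and acts only on $n$, so $N$ is conserved. If $N<\infty$, expand $\kappa_n$ in a basis $q_1',\dots,q_N'$ of this span. The solution then takes the separated form (\ref{sep}).

By (\ref{est}), data supported on $L$ sites have $N\le L$. Such data therefore evolve, for every admissible seed, as a sum of at most $2^L$ separated terms. Truncating a general $w^0$ and using the continuity of the three maps in Theorem \ref{complete} gives the missing half of the separation method: \emph{every localized solution is a limit in $X$ of solutions (\ref{sep}) with the same seed, uniformly on compact subintervals of $[0,T)$.}

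\section{Classification of the variable separation solutions}

Could some other finite ansatz give solutions outside (\ref{sep})? The most general one is
\begin{equation}\label{ans}
f_n(y,t)=\sum_{i=1}^r\alpha_i(n,t)\,\beta_i(y,t),
\end{equation}
with no condition on the factors. Let $r(t)\le\infty$ be the least number of terms needed at time $t$. In (\ref{BT}) the field $Q$ determines $f$ up to factors depending only on $\{n,t\}$ or only on $\{y,t\}$. Such factors do not change $r(t)$. So $r(t)$ is a property of the solution, and we may compute it from (\ref{f}).

\begin{theorem}\label{rigid}
For a localized solution whose kernel has rank $N\le\infty$, one has $r(t)\le2^N$. Moreover
\[
\limsup_{t\to0+}r(t)\ge N+1
\]
in each of the following cases.\\
{\rm(a)} The seed is any admissible one, and $w^0_n=0$ for all sufficiently negative $n$.\\
{\rm(b)} $v$ is constant, and $\|w_n^0\|=O(e^{\gamma n})$ as $n\to-\infty$ for some $\gamma>0$.\\
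{\rm(c)} $w^0\in X$ is arbitrary, and $v$ lies in a dense $G_\delta$ subset, depending on $w^0$, of the bounded continuous maps $[0,\infty)\to\ell^\infty$ with $\inf v>0$, in the supremum norm.\\
In these cases, therefore, a solution that has the form (\ref{ans}) with a fixed $r$ on some initial time interval is one of the solutions (\ref{sep}), with $N\le r-1$.
\end{theorem}

\begin{proof}
The upper bound is (\ref{sep}). For the lower bound, note that $f_n\to1$ as $n\to-\infty$, so $r(t)=1+\dim{\rm span}\{\pa_yf_n\}$. Fix a finite $L\le N$. It suffices to find sites $n_j$ and bounded functionals $\ell_i$ on $L^1$ such that
\[
D(t)=\det\big[\ell_i(\pa_yf_{n_j})\big]_{i,j=1}^L
\]
is nonzero at suitable arbitrarily small times. The idea is to choose sites where the linear term in (\ref{lead}) dominates. Recall that $f[\kappa(t)]$ is defined for all $t$, even beyond $T$, and for real $v$ of any sign.

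\medskip\noindent\emph{Case (a).} By (\ref{est}) and a shift of $n$, we may assume $\kappa_n(0)=0$ for $n<0$. Let $1\le m_1<\dots<m_L$ be the first $L$ indices $m$ at which $k_m(0)$ is outside the span of its predecessors. Choose $\ell_i$ with $\ell_i(k_m(0))=0$ for $m<m_i$ and $\ell_i(k_{m_i}(0))=1$.

Solve (\ref{lin}) and (\ref{linp}) by iteration. Each step contributes a factor $O(t)$ and moves the index by at most one. So for $n\le0$ and $t\to0+$,
\[
\ell_i(k_n(t))=\frac{t^{m_i-n}}{(m_i-n)!}\Big(\prod_{m=n}^{m_i-1}v_m(0)+o(1)\Big),\qquad \epsilon_n(t)=O(t^{1-n}).
\]
Take $n_j=-m_L-j$. At these sites the error in (\ref{lead}) is $O(t^{2-2n_j})=o(t^{m_i-n_j})$. The product of the $v_m(0)$ splits into a row factor and a column factor, so
\[
D(t)=t^{\sum_i(m_i-n_i)}\Big(C\det\Big[\frac1{(m_i+m_L+j)!}\Big]+o(1)\Big),\qquad C\ne0 .
\]
Multiply row $i$ of the last determinant by $(m_i+m_L+L)!$. Its entry in column $j$ becomes a monic polynomial of degree $L-j$ in $m_i$. The determinant is thus a nonzero multiple of a Vandermonde determinant, and $D(t)\neq0$ for all small $t>0$. The argument needs $v_m(0)\ne0$ only for $m<m_L$.

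\medskip\noindent\emph{Case (b).} Rescale $t$ so that $v=1$. By (\ref{est}), $\|k_n(0)\|\le C\min(1,e^{\gamma n})$. Hence $\hat k(\zeta)=\sum_nk_n(0)e^{-n\zeta}$ is analytic for $0<{\rm Re}\,\zeta<\gamma$. For $0<\alpha<\gamma$ we have
\[
k_n(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat k(\zeta)\,e^{n\zeta+2t\sinh\zeta}\,d\theta,\qquad \zeta=\alpha+i\theta .
\]
With $e_n=e^{n\alpha+2t\sinh\alpha}$, this gives $\|k_n(t)\|\le Ce_n$ and then $\epsilon_n(t)\le Ce_n$.

Let $t\to\infty$ with $n=-\lceil2t\cosh\alpha\rceil$. Then $e_n$ is exponentially small, because $\alpha\cosh\alpha>\sinh\alpha$. The exponential in the integrand is
\[
e_n\exp\big[-2t\sinh\alpha\,(1-\cos\theta)+i\,O(|\theta|+t|\theta|^3)\big].
\]
Rescale $\theta$ by $t^{-1/2}$ and apply dominated convergence. The error in (\ref{lead}) is $O(e_n^2)$, so
\[
\sqrt{4\pi t\sinh\alpha}\;e_n^{-1}\,\pa_yf_n\longrightarrow\hat k(\alpha)\qquad\text{in }L^1 .
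\]

A functional that annihilates every $\hat k(\alpha)$ annihilates $\hat k$ on the whole strip, and hence every $k_n(0)$. So there are $\alpha_1,\dots,\alpha_L$ with linearly independent $\hat k(\alpha_j)$. Take functionals dual to these. At some large time $D\ne0$ for the corresponding sites. With those sites fixed, $D$ is an entire function of $t$, so it is nonzero for all small $t>0$.

\medskip\noindent\emph{Case (c).} Fix $\tau>0$. For fixed sites and functionals, $D(\tau)$ is an analytic function of $v$ on the Banach space of all bounded continuous real $v$. If it is nonzero for one $v$, it is nonzero on an open dense set. Baire's theorem, applied to all $L$ and to $\tau=1,\frac12,\frac13,\dots$, then completes the proof.

We build one such $v$ from successive continuous pulses within $[0,\tau]$. A pulse at the single site $j$ with time integral $c$ acts as the map $E_j(c)$ of (\ref{move}). The pulses will carry $L$ independent functions far to the left, where case (a) nearly applies.

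Put $z_m=k_m+k_{m+1}$ at $t=0$. Each $k_m$ is a limit of alternating sums of the $z$'s, so we can choose $m_1<\dots<m_L$ with independent $z_{m_i}$. Let $M$ be large. For $i=1,\dots,L$ in turn, perform the sweep
\[
E_j(1),\qquad j=m_i,\ m_i-1,\ \dots,\ -M+i .
\]
Earlier sweeps have not touched $k_{m_i}$ or $k_{m_i+1}$. By downward induction on $j$, sweep $i$ replaces $k_j$ by $z_{m_i}-k_{j-1}$, where $k_{j-1}$ is the value before this sweep. Later sweeps do not touch the sites $j\le-M+i$.

Relabel the site $-M$ as $0$. After all the sweeps, the $k_n$ with $n\le0$ are the untouched tail, and $k_i=z_{m_i}-k_{i-1}$ for $1\le i\le L$. As $M\to\infty$, the rows $\kappa_m$ with $m<L$ therefore converge in $X$. The limit vanishes for $m<0$, and its $k_1,\dots,k_L$ are independent.

Finally apply a pulse whose profile is $1$ for $n<L$ and $0$ for $n\ge L$. Under it the rows $m<L$ evolve by themselves. By case (a), a suitable small time integral of this pulse makes some determinant $D$, built on negative sites, nonzero for the limiting rows. By continuity it is nonzero for large $M$.
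\end{proof}

\section{Structures of the potential: examples}

\noindent{\bf Example 1. The universal formula.}
For $N=1$, (\ref{sep}) is $f_n=1+p_1(n,t)q_1(y)$, and
\[
u=-\frac{2q_1'\,\Delta p_1(n)}{(1+p_1(n)q_1)(1+p_1(n+1)q_1)} .
\]
This is (\ref{univ}). As in \cite{QLH}, one may choose $p_1$ freely and solve (\ref{linp}) for $v$. The Riccati equation of \cite{QLH} gives no further potentials. Its solution is a M\"obius transform of $q(y,0)$ with coefficients depending on $t$. After factors depending only on $\{n,t\}$ or $\{y,t\}$ are removed, $f$ again has the form $1+p_1q_1$.

\medskip\noindent{\bf Example 2. Two interacting modes.}
Take $v=1$ and $p_i=\lambda_i^n\exp[(\lambda_i-\lambda_i^{-1})t]$ with $1<\lambda_1<\lambda_2$. Solving (\ref{pij}) gives
\[
f_n=1+p_1q_1+p_2q_2+\frac{\lambda_2-\lambda_1}{\lambda_1\lambda_2-1}\,p_1p_2\int_{y_0}^y(q_1q_2'-q_2q_1') ,
\]
with two arbitrary functions of $y$. The potential is nonsingular if $q_1,q_2>0$ and $q_2/q_1$ is increasing. Exponential $q_i$, with $y_0=-\infty$, give a two-soliton solution.

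\medskip\noindent{\bf Example 3. Blow-up and global solutions.}
Let $w^0$ be supported at $n=0$, where it equals $\omega(y)$. Then (\ref{K}) gives $\kappa_0=\omega\exp\int_{y_0}^y\omega$. So $f_n=1+h_n(t)q(y)$, where $q=\exp\int_{y_0}^y\omega-1$, and $h$ solves (\ref{linp}) with $h_n(0)=1$ for $n\ge1$ and $h_n(0)=0$ otherwise. Since $\pa_th_1(0)=v_1(0)>0$, the function $h_1$ exceeds $1$ for small $t>0$. Hence, for every admissible seed, the solution blows up in finite time if $\int\omega$ is sufficiently negative. Small data on a flat background behave differently.

\begin{theorem}\label{small}
Let $v=1$ and $\mu_n=(1+|n|)^{1/2}$. There is an absolute constant $\varepsilon>0$ such that $\sum_n\mu_n\|w_n^0\|\le\varepsilon$ implies $T=\infty$ and $\sup_n\|w_n(t)\|\le Ct^{-1/3}$.
\end{theorem}

\begin{proof}
By (\ref{est}), $\sum_n\mu_n\|\kappa_n(0)\|\le C\varepsilon$. It suffices to prove uniform bounds for kernels with finitely many nonzero rows at $t=0$. For these, $f$ is (\ref{sep}) with
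\[
q_a'=\kappa_a(0),\qquad p_a(n,t)=\sum_{j>a-n}J_j(2t),\qquad \Delta p_a(n)=J_{a-n}(2t),
\]
where $J_j$ is the Bessel function.

First, $|p_a|\le C$. Summing Bessel's integral over $j$ reduces this to a bound, uniform in $\xi\in\mathbb R$ and $t\geq0$, for $\int_0^1\sin(\xi\theta-2t\sin\theta)\,d\theta/\theta$. On $\theta\le\min(1,t^{-1/3})$, replacing $\sin\theta$ by $\theta$ costs at most $1/9$ and leaves a bounded Dirichlet integral. On each remaining dyadic piece of $[\lambda,2\lambda]$, the second derivative of the phase is at least $t\lambda$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} bounds that piece by $C(t\lambda^3)^{-1/2}$, and these bounds have a bounded sum.

Next, the linear flow is unitary on $\ell^2$. So $\Delta p_a$ has $\ell^2$ norm $1$, and $\delta=p_b-p_a$ has $\ell^2$ norm $|a-b|^{1/2}$. Summation by parts in (\ref{pij}) gives
\[
p_{ab}(n)=p_a(n)\delta(n)-\sum_{m<n}\big(\delta(m)+\delta(m+1)\big)\Delta p_a(m),
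\]
whence $|p_{ab}|\le C\mu_a\mu_b$. For $|I|=d$ the Pfaffian $p_I$ has at most $d!!$ terms, so $|p_I|\le d!!\,C^d\prod_{a\in I}\mu_a$. Therefore, for small $\varepsilon$,
\[
|f_n-1|\le\|\pa_yf_n\|\le\sum_{d\ge1}\frac{d!!}{d!}(C\varepsilon)^d\le\frac12 ,
\]
and $T=\infty$.

Finally, $\Delta f_n=\sum_aJ_{a-n}(2t)\langle P_nq_a'\rangle$. The same estimates and the bound $|J_j(x)|\le|x|^{-1/3}$ \cite{Lan} give $\|F_n\|\le Ct^{-1/3}$. The decay of $w$ follows from (\ref{wF}).
\end{proof}

\noindent{\bf Example 4. A fully discrete system.}
Let $A_{nm}$, with $n\in\mathbb Z$ and $m\ge0$, vanish for $n<0$. Let $f_n^m$ be the sum of all minors in the rows below $n$ and the columns below $m$. At time step $l$, apply $E_n(c_n^l)$ to the rows of $A$ for all $n\equiv l\pmod2$, with arbitrary numbers $c_n^l$. These maps act on disjoint pairs of rows.

Lemma \ref{alg} gives (\ref{W1}), and hence (\ref{calc}), with $W(g,h)=g^mh^{m+1}-g^{m+1}h^m$. So the new values $\tilde f$ equal $f$ for $n\not\equiv l$, while for $n\equiv l$
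\begin{equation}\label{miwa}
f_n^m\tilde f_n^{m+1}-f_n^{m+1}\tilde f_n^m=c_n^l\big(f_{n-1}^mf_{n+1}^{m+1}-f_{n-1}^{m+1}f_{n+1}^m\big).
\end{equation}
This is Miwa's equation \cite{Miwa} with a variable coefficient. Pfaffian solutions of Miwa's equation are well known \cite{NS,CHHL,Li}.

The present formula also solves the initial value problem. We have $f_{n+1}^{m+1}=A_{nm}f_n^m+\cdots$, where the omitted terms involve only the other entries of the same corner. Thus every array of nonzero initial values, equal to $1$ for $n\le0$ and for $m=0$, comes from exactly one matrix $A$. Equation (\ref{miwa}) with $\tilde f_n^0=1$ determines the evolution as long as no value vanishes, so the solution is the sum of minors. A matrix of rank one gives $f_n^m=1+p(n,l)q(m)$ and the fully discrete universal formula
\[
\frac{f_{n+1}^{m+1}f_n^m}{f_{n+1}^mf_n^{m+1}}-1=\frac{(p(n+1)-p(n))\,(q(m+1)-q(m))}{(1+p(n+1)q(m))\,(1+p(n)q(m+1))} .
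\]

\section{Summary and discussion}

The semi-discrete universal formula of \cite{QLH} is the rank-one case of a formula for all localized solutions of the SDDTE. The transform (\ref{K}) turns the SDDTE, with any admissible seed, into its own linearization, and the sum of minors (\ref{f}) inverts that transform. No smallness is needed, and the lifespan is read off from $f$. Kernels of finite rank give separated solutions, which are dense. Under each hypothesis of Theorem \ref{rigid} they are the only solutions with a fixed finite number of separated terms.

Several problems remain. We have not proved Theorem \ref{rigid} for every admissible seed and every $w^0\in X$ at once. Does an exceptional pair exist? We have also not classified solutions without decay. There the list must include every $f$ that is periodic in $n$, since such an $f$ separates trivially. Can the weight in Theorem \ref{small} be removed? Finally, which other lattices solvable by the MVSA admit a similar classification?

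\end{document}
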